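# Necessary and sufficient conditions for barriers and infinite Viterbi paths in pairwise Markov models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lember and Sova proved that a Harris recurrent pairwise Markov model has infinitely many barriers, and hence an infinite Viterbi path, under a support condition, a dominance condition and regularity assumptions. We give a necessary and sufficient condition for such barriers, with no regularity assumptions. For models without likelihood ties we show that the support condition alone is necessary and sufficient. For stationary tie-free models with an integrable log-likelihood spread, we determine exactly when the infinite Viterbi path exists, including when there are no barriers. In particular, every hidden Markov model with a primitive transition matrix and distinct positive analytic emission densities has an infinite Viterbi path.

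## 1. Setting and previous results

Let $\mathcal X$ be a separable metric space with a $\sigma$-finite Borel measure $\mu$. Let $\mathcal Y=\{1,\dots,K\}$, and let $\nu$ be the product of $\mu$ and counting measure. A *pairwise Markov model* is a Markov chain $Z_k=(X_k,Y_k)$, $k\ge0$, with a measurable transition density $q(z'|z)$ with respect to $\nu$. It is a *hidden Markov model* (HMM) if $q(x',j|x,i)=\Pi_{ij}f_j(x')$.

A *Viterbi path* for $x_{0:n}$ maximizes the joint density $p(x_{0:n},y_{0:n})$ over $y_{0:n}$. A sequence $v_{0:\infty}$ is an *infinite Viterbi path* if, for every $t$ and all large $n$, some Viterbi path for $x_{0:n}$ begins with $v_{0:t}$. Put

$$p_{ij}(x_{0:n})=\max_{y:\ y_0=i,\ y_n=j}\ \prod_{k=1}^n q(x_k,y_k|x_{k-1},y_{k-1}).$$

For $0<t<n$, call $x_{0:n}$ a *$(t,c)$-barrier* if some $p_{ij}(x_{0:n})$ is positive and every path attaining a positive $p_{ij}(x_{0:n})$ has $y_t=c$. These are the strong barriers of [LS1, Proposition 2.1], on which the constructions of that paper rest.

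We say that $Z$ has *recurrent barriers* if some measurable set of $(t,c)$-barriers of a fixed length occurs infinitely often in $X$, almost surely, for every initial law. Every Viterbi path passes through $c$ at each occurrence. Lexicographic tie-breaking then yields an infinite Viterbi path.

The best previous results known to us are the following.

* **General models.** Lember and Sova [LS1, Theorem 3.1] obtain recurrent barriers when $Z$ is Harris recurrent, $\mu$ charges all nonempty open sets, $q$ is bounded and lower semicontinuous, and two further conditions hold. Condition **B1** asks that $\{(i,j):p_{ij}>0\}$ be a fixed rectangle $I\times J$ on a reachable open set of blocks. Condition **B2** asks for open sets of arbitrarily long blocks, made of pieces on which $p_{11}$ dominates the other $p_{ij}$, with uniformity, compactness and reachability requirements. The sequel [LS2] uses the same conditions.
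* **HMMs.** Extending [CaR, LK2], [LS1, Corollary 4.1] assumes irreducibility and two conditions. The *cluster condition* asks for a set of states on which $\Pi$ is primitive and which equals $\{i:f_i(x)>0\}$ for a positive-measure set of $x$. The *dominance condition* asks that each state $j$ strictly maximize $f_j(x)\max_i\Pi_{ij}$ on a set of positive measure. For two states and positive $\Pi$, distinct emission laws suffice [LK1].
* **Max-plus products.** Barriers are closely related to Mairesse's memory loss property [Ma]. Merlet [Me] proved that this property is generic. For example, it holds for i.i.d. matrices if the primitive matrices in their support do not lie in finitely many affine hyperplanes. The HMM matrices $(\log \Pi_{ij}+\log f_j(x))$ do lie in a hyperplane, so that theorem does not apply to them.

The papers [ChR, WJD] treat the different setting of continuous hidden states.

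## 2. Results

Throughout, $Z$ is Harris recurrent with maximal irreducibility probability $\psi$. Since $\psi\ll\nu$, and every set of full $\psi$-measure contains a full absorbing set [MT, Proposition 4.2.3], there is an absorbing set $H$ with $\psi$ equivalent to $\nu|_H$. Define

$$a(x,x')_{ij}=\begin{cases}\log q(x',j|x,i)&\text{if }(x,i),(x',j)\in H,\\-\infty&\text{otherwise.}\end{cases}$$

A *word* $w=(w_1,\dots,w_n)$ is a sequence of $K\times K$ matrices over $\mathbb R\cup\{-\infty\}$. A path $y_{0:n}$ has *weight* $\sum_k w_k(y_{k-1},y_k)$. It is *admissible* if its weight is finite and *closed* if $y_0=y_n$. Let $M(w)_{ij}$ be the largest weight of a path from $i$ to $j$. An admissible path attaining it is a *geodesic*. An infinite path is a geodesic if all its finite pieces are.

A block $x_{0:n}$ gives the word $a(x_{0:n})=(a(x_{k-1},x_k))_{k=1}^n$. A *loop* $\xi\in\mathcal X^n$, $n\ge2$, gives the word $a^\circ(\xi)=a(\xi_0,\dots,\xi_{n-1},\xi_0)$. Measures of sets of blocks and loops always refer to powers of $\mu$.

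We use three conditions.

**(R)** For some $n$, with positive $\mathbb P_\psi$-probability, $\{(i,j):p_{ij}(X_{0:n})>0\}$ is a rectangle.

**(L)** For some state $c$ and a positive-measure set of loops $\xi$, the self-loop at $c$ is the only simple cycle of maximal mean weight in the graph of finite entries of $M(a^\circ(\xi))$.

**(T)** For all large $n$ and almost every $\xi\in\mathcal X^n$, distinct admissible closed paths over $a^\circ(\xi)$ have distinct weights.

Condition (R) is **B1** with the topology removed. Condition (T) says that there are no ties.

**Theorem 1.** $Z$ has recurrent barriers if and only if (R) and (L) hold.

**Theorem 2.** Under (T), $Z$ has recurrent barriers if and only if (R) holds.

Being an equivalence, Theorem 1 covers every Harris recurrent model covered by [LS1, Theorem 3.1]. Theorem 2 removes **B2**, boundedness and semicontinuity for all tie-free models.

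Let $d$ be the least integer such that, for some $n$ and with positive $\mathbb P_\psi$-probability, the finite entries of $M(a(X_{0:n}))$ form a union of $d$ rectangles. This number depends only on where $q$ vanishes. Condition (R) implies $d=1$.

**Theorem 3.** Let $Z$ be stationary, extended to times in $\mathbb Z$, and assume (T). Put $A_k=a(X_{k-1},X_k)$. Assume that the difference between the largest and smallest finite entries of $A_1$ is integrable.

Almost surely there are exactly $d$ bi-infinite geodesics, and no admissible path joins two of them. Each has a rate

$$\gamma(v)=\lim_{n\to\infty}\frac1n\sum_{k=1}^n\Big(A_k(v_{k-1},v_k)-\max_{i,j}A_k(i,j)\Big),$$

and the ordered rates $\gamma_1\ge\dots\ge\gamma_d$ are deterministic.

1. If $d=1$ or $\gamma_1>\gamma_2$, an infinite Viterbi path exists almost surely.
2. If $d\ge2$ and $\gamma_1=\gamma_2$, almost surely there is none, however ties are broken.

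**Corollary 4.** Each of the following models has recurrent barriers, and hence an infinite Viterbi path almost surely.

* **(a)** Every irreducible HMM satisfying the cluster condition and
$$\mu\{x:f_i(x)=tf_j(x)>0\}=0\qquad(i\ne j,\ t>0).$$
This includes every HMM with primitive $\Pi$ and pairwise distinct, positive, real-analytic Lebesgue densities on a connected open subset of $\mathbb R^D$.
* **(b)** For every primitive $\Pi$ and every finite alphabet with at least two letters, the HMMs whose positive emission matrix lies in a certain open set of full Lebesgue measure.
* **(c)** Every switching autoregression $q(x',j|x,i)=\Pi_{ij}h_j(x'-F_jx)$ on $\mathbb R^D$ such that $\Pi$ is primitive, $\|F_j\|_1<1$ for all $j$, the $h_j$ are positive real-analytic densities with finite mean, and the pairs $(F_j,h_j)$ are distinct.

No part of the corollary has a dominance condition. For comparison with (c), [LS1, Corollary 4.3] needs contraction only on average, but assumes Gaussian noise and dominance inequalities on the parameters. Section 7 shows that (T) cannot be dropped from Theorem 2, and that both cases of Theorem 3 occur with $d=2$.

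## 3. Tools

We use three elementary facts.

1. Under $\mathbb P_\psi$, the law of $Z_{0:n}$ is equivalent to $\nu^{n+1}$ restricted to pairs consisting of a block and an admissible path over it.
2. Since $H$ is absorbing, over almost every block a path of positive likelihood that enters $H$ stays there.
3. An event of positive $\mathbb P_\psi$-probability depending on $Z_{0:n}$ occurs infinitely often, almost surely, for every initial law. Indeed, its conditional probability given $Z_0$ is bounded below on a set of positive $\psi$-measure, and that set is visited infinitely often (see [LS1, Lemma A.1]). Hence finitely many such events occur in any prescribed order, on some fixed disjoint time intervals, with positive probability.

The next two lemmas replace all continuity assumptions. The first is a measure-theoretic form of Erdős's box argument [E].

**Lemma 5 (replication).** Let $A\subset\mathcal X^n$ have positive measure, and let $\kappa$ map $\{0,\dots,N\}$ to the coordinate indices of $\mathcal X^n$. Consider finitely many measurable conditions on $x\in\mathcal X^{N+1}$, each involving only a set of coordinates on which $\kappa$ is injective. If they all hold for $x=(\xi_{\kappa(t)})_t$ whenever $\xi\in A$, then they hold simultaneously on a set of positive measure.

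*Proof.* Replace one coordinate by $N+1$ copies, and require membership of $A$ whichever copy is used. The measure of the resulting set is the integral of the $(N+1)$st power of the measure of the sections of $A$, so it is positive. Repeat this for each original coordinate.

We obtain a positive-measure set of arrays $(\xi_i^t)$ such that every choice of one copy of each coordinate lies in $A$. For such an array, $x_t=\xi^t_{\kappa(t)}$ satisfies all the conditions. The map from arrays to $x$ is a coordinate projection, so preimages of null sets are null. ∎

**Lemma 6 (closing).**

(i) For almost every $(z,z')\in H^2$ there are arbitrarily large $k$ such that a positive-measure set of intermediate observations carries an admissible $k$-step path from $z$ to $z'$.

(ii) Let $E\subset\mathcal X^{n+1}$, $n\ge1$, have positive measure, and let $y$ be admissible over every block in $E$. For some arbitrarily large $n'>n$, there are a closed path $\bar y$ extending $y$ and a positive-measure set of loops $\xi\in\mathcal X^{n'}$ such that $\xi_{0:n}\in E$ and $\bar y$ is admissible over $a^\circ(\xi)$.

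*Proof.* Fix $z\in H$ and $k_0$. Consider the points of $H$ at which all $k$-step densities from $z$, computed inside $H$, vanish for $k\ge k_0$. The chain started at $z$ almost surely avoids this set from time $k_0$ on, so the set is null by Harris recurrence. Fubini's theorem gives (i).

For (ii), apply (i) to $((x_n,y_n),(x_0,y_0))$ for almost every $x\in E$. There are only countably many connecting lengths and paths, so one choice works on a set of positive measure. ∎

Topologize $\mathbb R\cup\{-\infty\}$ with $-\infty$ isolated. A word sufficiently close to $w$ has the same admissible paths as $w$, and strict inequalities between their weights persist. In particular, its geodesics are among those of $w$.

Let $\mathcal L$ be the set of words that have an admissible path and lie in the support of the image of some $\mu^{n+1}$ under $a$. Let $\mathcal C$ be the set of words that have an admissible closed path and lie in the support of the image of some $\mu^n$ under $a^\circ$.

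Almost every block with an admissible path gives a word in $\mathcal L$. Every word in $\mathcal L$ can be approximated by words of $\mathcal L$ coming from blocks outside any given null set. The same statements hold for loops and $\mathcal C$. Lemma 5, applied to conditions on consecutive pairs of observations, shows that the $l$-fold repetition $p^l$ satisfies

$$p\in\mathcal C\quad\Longrightarrow\quad p^l\in\mathcal C\cap\mathcal L\qquad(l\ge1).\tag{1}$$

**Gates.** Let $N_t(w)$ be the set of states used at time $t$ by geodesics over the whole of $w$, with all endpoints allowed. Put

$$r=\min\{|N_t(w)|:w\in\mathcal L,\ 0\le t\le|w|\}.$$

Fix $g\in\mathcal L$ of length $m+m'\ge1$ such that $C=N_m(g)$ has $r$ elements. Fix a bounded open neighbourhood $\mathcal G$ of $g$ on which the admissible paths do not change and $N_m\subset C$.

A word has a *gate at $t$* if its piece over the *window* $[t-m,t+m']$ lies in $\mathcal G$. Pieces of geodesics are geodesics, so minimality of $r$ gives

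$$N_t(w)=C\quad\text{whenever }w\in\mathcal L\text{ has a gate at }t.\tag{2}$$

## 4. Proof of Theorem 1

**Lemma 7.** $Z$ has recurrent barriers if and only if (R) holds and $r=1$.

*Proof.* Suppose there are recurrent barriers. Under $\mathbb P_\psi$ the law of each $Z_k$ is absolutely continuous with respect to $\psi$. Hence $X_{0:n}$ is a $(t,c)$-barrier with positive probability. Splicing paths at $(t,c)$ shows that the positive $p_{ij}$ of a barrier form a rectangle, which gives (R). By fact 2, for almost every such block the geodesics of its word attain the $p_{ij}$. Thus $N_t=\{c\}$ and $r=1$.

Conversely, assume (R) and $C=\{c\}$. With positive probability, a block as in (R), with rectangle $I\times J$, is followed by a gate window at a fixed later time. The true initial state lies in $H$, and its hidden component lies in $I$. So every state of $J$ is reached from $H$.

By fact 2, every path of positive likelihood is therefore in $H$ from the end of the first block on. A path attaining a positive $p_{ij}$ over the whole interval thus restricts to a geodesic over the window, and passes through $c$. Adding one more observation gives a positive-probability set of barriers. It recurs by fact 3. ∎

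It remains to prove two implications. The role of a single critical vertex in the second is familiar from max-plus theory; compare [Me].

**If $r=1$, then (L) holds.** Apply Lemma 6(ii) to the blocks whose word is in $\mathcal G$, and rotate the resulting loops so that the gate is at time $0$. For these loops $M(a^\circ(\xi))$ has a cycle. Any cycle of maximal mean lifts to a bi-infinite geodesic over the periodic extension of $a^\circ(\xi)$, since an improvement would produce a closed walk of larger mean. That geodesic passes through $c$ at every gate. So the cycle is the self-loop at $c$.

**If (R) and (L) hold, then $r=1$.** By (R) and fact 2, there is a positive-measure set $E$ of blocks that have a common admissible path and for which the finite entries of $M$ form a rectangle. Take a loop $\xi$ from (L) and a block from $E$. Use Lemma 6(i) to connect $(\xi_0,c)$ to the start of the admissible path, and its end back to $(\xi_0,c)$.

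This gives a positive-measure set of configurations, each consisting of two loops that share only the coordinate $\xi_0$. Choose a configuration whose pair of words $(p,u)$ lies in the support of the image measure. Here $p$ has the property in (L). The finite entries of $M(u)$ include $(c,c)$, and they form a rectangle because a factor of $u$ has this property. By Lemma 5, $up^Nu\in\mathcal L$ for all $N$.

Subtract a constant from $B=M(p)$ so that $B_{cc}=0$. Every other simple cycle of $B$ then has negative weight. A geodesic from $i$ to $j$ over $up^Nu$ has normalized weight at least $M(u)_{ic}+M(u)_{cj}$, which is finite by rectangularity. Hence its states at the boundaries of the copies of $p$ form a walk in $B$ whose weight is bounded below, uniformly in $N$.

Decompose this walk into simple cycles and a simple path. It follows that it has at most $k_0$ steps other than $c\to c$, with $k_0$ independent of $N$. By optimality it stays at $c$ between any two visits to $c$. For $N=2k_0+2$, every geodesic is therefore at $c$ at the middle boundary. Thus $r=1$, and Theorem 1 follows. ∎

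## 5. Tie-free models and proof of Theorem 2

Assume (T) in this section and the next.

Over almost every block, geodesics with given endpoints are unique. Otherwise two fixed paths with the same endpoints would tie on a set of positive measure. Closing both with the same connection from Lemma 6 would contradict (T).

Call a vertex $(t,i)$ a *branch vertex* of $w$ if it has at least two incoming or at least two outgoing edges in the union of all geodesics over $w$. If geodesics are unique, there are at most $K^2$ of them, and any two agree on an interval of times, possibly empty. Every branch vertex is an end of such an interval. Hence

$$\text{a word with unique geodesics has at most }K^4\text{ branch vertices.}\tag{3}$$

The following is the main step of the paper.

**Proposition 8.** Let $w\in\mathcal L$ have gates at $s<t$. The relation "some admissible path joins $(s,c)$ to $(t,c')$" is a bijection of $C$.

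*Proof.* A *system* between two gates is a family of $r$ vertex-disjoint admissible paths from $C$ onto $C$. A *best system* is one of maximal total weight.

For $p\in\mathcal C$ of length $n$, the *cyclic trellis* is the directed graph on $(\mathbb Z/n\mathbb Z)\times\mathcal Y$ whose edges are the finite entries of the matrices of $p$. Call a cycle *optimal* if it has maximal mean weight within its strongly connected component. An optimal cycle lifts to a bi-infinite geodesic, since an improvement would give a closed walk of larger mean in the same component.

**Step 1.** *Let the periodic extension of $p\in\mathcal C$ have gates at $t_0<\dots<t_h=t_0+n$. Then each interval $[t_{i-1},t_i]$ carries a system, and any choice of best systems concatenates to a family of optimal cycles.*

Rotate so that $t_0=0$. By (1), we can approximate $p^l$ by a word $w'\in\mathcal L$ with unique geodesics. Take $w'$ so close that it keeps the gates of $p^l$ and that its geodesics are geodesics of $p^l$.

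By (3), $w'$ has a stretch of $L$ periods, away from its ends, with no branch vertex, where $L\to\infty$ as $l\to\infty$. By (2), the geodesics form exactly $r$ disjoint paths on this stretch, and these occupy $C$ at every gate. In particular, systems exist. Let $b$ be the sum of the best-system weights of the $h$ intervals, computed for $p$.

At each multiple of $n$, the $r$ paths occupy $C$ in one of $r!$ orders. Some order occurs at two times $j$ periods apart, with $j\ge L/r!-1$. Between these times the paths are geodesics from $c$ to $c$ over $p^j$, one for each $c\in C$. Therefore

$$-\infty<\sum_{c\in C}M(p^j)_{cc}\le jb\tag{4}$$

for arbitrarily large $j$.

Let $\lambda(c)$ be the largest weight per period of a cycle in the component of $(0,c)$. Then $M(p^j)_{cc}/j\to\lambda(c)$ along the $j$ for which this entry is finite. The upper bound is clear. For the lower bound, travel to an optimal cycle, repeat it, and return. Then correct the length by a closed walk of bounded length. This is possible because the lengths of closed walks at $(0,c)$ include all large multiples of their greatest common divisor.

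So (4) gives $\sum_{c\in C}\lambda(c)\le b$. On the other hand, any choice of best systems forms disjoint cycles of total weight $b$. A cycle that winds $k$ times contains $k$ of the vertices $(0,c)$, all in one component. Its weight is at most the sum of their $\lambda(c)$. Equality must therefore hold for every cycle, which proves Step 1.

**Step 2.** *Almost every block with an admissible path and with gates at given times $s<t$ has at most one best system on $[s,t]$.*

Suppose this fails on a set $E$ of positive measure. We may assume that the blocks in $E$ have a common admissible path. By Lemmas 6 and 5, a positive-measure set of loops has an admissible closed path and contains $K^4+1$ disjoint blocks from $E$. Choose such a loop $\xi$ with $a^\circ(\xi)\in\mathcal C$ and such that the unclosed word $a(\xi)$ has unique geodesics.

By Step 1, every path of every best system in each of these blocks extends to a geodesic over $a(\xi)$. Two different systems both start from $C$, so their union has a vertex with two outgoing edges. Thus $a(\xi)$ has at least $K^4+1$ branch vertices, contradicting (3).

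**Step 3.** The proposition concerns only which entries of $w$ are finite. By Step 2, we may therefore perturb $w$ within $\mathcal L$ so that it has at most one best system on $[s,t]$.

Let an admissible path join $(s,c)$ to $(t,c')$, with $c,c'\in C$. By (2), such pairs exist, and the path extends to an admissible path $y$ over all of $w$. Apply Lemma 6 to the blocks whose words are close to $w$. We obtain $p\in\mathcal C$, of length $n'>|w|$, and an admissible closed path $\bar y$ extending $y$. The word $p$ has gates at $s$ and $t$, and its best systems on $[s,t]$ are among those of $w$. By Step 1, both words have exactly one.

Next approximate $p^2$ by $p_1\in\mathcal C$ having a unique best system on each of the four cyclic intervals between $s$, $t$, $s+n'$ and $t+n'$. Steps 1 and 2 allow this, because each interval together with its two windows uses distinct coordinates of a loop of length $2n'$.

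Finally, let $l$ be a large multiple of $r!$. By (1) and (T), approximate $p_1^l$ by $p_2\in\mathcal C$ over which distinct admissible closed paths have distinct weights. Make both approximations close enough to preserve the chosen gates and the unique best systems.

Over $p_2$ these systems concatenate to $r$ paths. Each closes after one turn, because the $l$th power of a permutation of $C$ is the identity. By Step 1 they are optimal cycles. Two of them in the same component would have equal weights, so they lie in different components.

The repetition of $\bar y$ is an admissible closed path through $(s,c)$ and $(t,c')$. These vertices are therefore in one component, and so lie on the same one of the $r$ cycles. Thus the unique best system of $w$ joins $c$ to $c'$. The relation in the proposition is the bijection defined by that system. ∎

**Corollary 9.** Under (T), $r=d$.

*Proof.* Over a word in $\mathcal G$, every pair of endpoints that can be joined can be joined through some $(m,c)$ with $c\in C$. The finite entries of $M$ thus form a union of $r$ rectangles, so $d\le r$.

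Conversely, with positive probability a block with $d$ rectangles occurs between two gate windows. The $r$ paths given by Proposition 8 cross this block. If two had their endpoint pairs in the same rectangle, one could switch from the first path to the second, contradicting the proposition. Hence $r\le d$. ∎

*Proof of Theorem 2.* By fact 2, (R) implies $d=1$. Apply Corollary 9 and Lemma 7. ∎

The number $d$ is analogous to the class degree of a factor code [AQ], and Proposition 8 parallels the absence of transitions between classes proved in [AHJ]. Those results concern unweighted paths. Corollary 9 says that, without ties, the weighted invariant $r$ equals the unweighted invariant $d$.

## 6. Proof of Theorem 3

Subtract from each $A_k$ its largest entry. This changes neither geodesics nor Viterbi paths. Write $W_{s,t}(v)$ for the resulting weight of $v$ over $[s,t]$. Gates still refer to the original matrices.

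**The bi-infinite geodesics.** The stationary chain is ergodic, and its marginal law is equivalent to $\psi$. Almost surely, every finite piece of $(A_k)$ lies in $\mathcal L$ and has unique geodesics, and gates occur with positive frequency in both directions.

Between consecutive gates, join the pairs given by Proposition 8 by their geodesics. This produces $r=d$ bi-infinite paths, which we call *lanes*. By (2), a geodesic over an interval follows a single lane between any two gates whose windows lie in that interval. Also by (2), every lane is followed by some such geodesic. So the lanes are exactly the bi-infinite geodesics.

An admissible path from one lane to another could be extended along the lanes to two gates, contradicting Proposition 8. In particular, the lanes are disjoint.

If $v$ is a uniformly chosen lane, then $(Z,v)$ is stationary. Birkhoff's theorem gives the rates $\gamma(v)$. Their multiset is shift-invariant and hence deterministic.

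**Lemma 10.** Almost surely, there are no lanes $v\ne v'$ with equal rates such that $W_{0,t}(v')-W_{0,t}(v)$ is bounded above over the gate times $t\ge0$.

*Proof.* We show that such a difference would be a coboundary, and then sum it around a loop, in the manner of Livšic theory.

Condition on a gate at $0$. Independently choose a uniform ordered pair $(c,c')$ of distinct elements of $C$, and let $v,v'$ be the lanes through them. Let $T$ shift to the next gate, carrying the pair along its lanes. Then $T$ is invertible and measure-preserving.

Enumerate the gates as $\tau_k$, $k\in\mathbb Z$, with $\tau_0=0$. Put $S_k=W_{0,\tau_k}(v')-W_{0,\tau_k}(v)$, where $W_{0,t}=-W_{t,0}$ for $t<0$. If the lemma fails, the invariant event

$$B=\Big\{\lim_{k\to+\infty}S_k/k=0,\ \ \sup_{k\ge0}S_k<\infty\Big\}$$

has positive probability. Put $G=\sup_{k\ge0}S_k$ on $B$, and $G=\infty$ elsewhere.

On $B$ we have $G\ge0$ and $h:=G-S_1-G\circ T\ge0$. Moreover,

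$$\sum_{i=0}^{k-1}h\circ T^i=G-S_k-G\circ T^k\le G-S_k=o(k).$$

By Birkhoff's theorem, $h=0$ almost surely on $B$. Hence $G\circ T^k=G-S_k$ on $B$ for all $k\in\mathbb Z$, and so $\inf_{k\ge0}G\circ T^k=0$. Poincaré recurrence gives $\inf_{k\le0}G\circ T^k=0$ as well. That is, $G=\sup_{k\le0}S_k$ on $B$.

By definition, $G$ is a function of $(Z_{-m:\infty},c,c')$. It is also almost surely a function of $(Z_{-\infty:m'},c,c')$. This follows from the last formula, because the invariant event $B$ can be approximated by events shifted arbitrarily far into the past. By the Markov property, these two collections are conditionally independent given $(Z_{-m:m'},c,c')$. Therefore $G=\phi(Z_{-m:m'},c,c')$ almost surely, for a measurable $\phi$.

Thus, almost surely, whenever $0$ and $t>0$ are gates and $\phi(Z_{-m:m'},v_0,v'_0)<\infty$,

$$W_{0,t}(v')-W_{0,t}(v)=\phi(Z_{-m:m'},v_0,v'_0)-\phi(Z_{t-m:t+m'},v_t,v'_t),\tag{5}$$

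and the last term is finite. This statement involves only $Z_{-m:t+m'}$. By fact 1, it holds for almost every block, with any admissible path in the role of $Y$.

Choose a path $y$, a pair $(c,c')$, and a positive-measure set of gate windows on which $y$ is admissible and $\phi$ is finite. Close these windows by Lemma 6. Restrict to a positive-measure set of loops with a fixed pattern of finite entries. Replicate $l$ times by Lemma 5, where $l\ge2$ is a large multiple of $r!$.

For almost every resulting loop, (5) applies successively from each of the $l$ marked windows to the next, with the repeated closed path $\bar y$ in the role of $Y$. The bijection of $C$ is the same at each stage, so after $l$ stages the pair returns to $(c,c')$. The right sides of (5) therefore sum to zero. We obtain two distinct admissible closed paths of equal weight over a positive-measure set of loops, contradicting (T). ∎

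**The Viterbi paths.** Let $\tau$ be the first gate at or after time $m$, and let $\rho(n)$ be the last gate at or before time $n-m'$. Then $\rho(n)/n\to1$. The stationary density is positive exactly on $H$, up to a null set. So every Viterbi path over $[0,n]$ is a geodesic and follows one lane on $[\tau,\rho(n)]$.

The largest normalized log-likelihood of a path following the lane $v$ on this interval is

$$s_n(v)=\alpha(v)+W_{\tau,\rho(n)}(v)+\beta_n(v).$$

Here $\alpha(v)$, the best score up to time $\tau$, is finite and independent of $n$. The best score of the final piece satisfies $W_{\rho(n),n}(v)\le\beta_n(v)\le0$. Hence $s_n(v)/n\to\gamma(v)$.

Suppose one lane $v$ has strictly the largest rate. For large $n$, every Viterbi path follows it on $[\tau,\rho(n)]$. Any fixed optimal initial piece ending at $(\tau,v_\tau)$, followed by $v$, is then an infinite Viterbi path.

Suppose instead that $\gamma_1=\gamma_2$ and that an infinite Viterbi path exists. Its state at $\tau$ determines a lane $v$ that maximizes $s_n$ for all large $n$. So $\gamma(v)=\gamma_1$, and another lane $v'$ has the same rate. When $n=\rho(n)+m'$, the terms $\beta_n$ are uniformly bounded, because $\mathcal G$ is bounded. Thus $W_{0,t}(v')-W_{0,t}(v)$ is bounded above over gate times. By Lemma 10, this has probability zero. ∎

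## 7. Applications and sharpness

We use two recurrence results from [LS1].

* An HMM with irreducible $\Pi$ is Harris recurrent, and one can take $H=\{(x,i):f_i(x)>0\}$ (Lemma A.2).
* A switching autoregression with irreducible $\Pi$, positive noise densities of finite mean, and $\max_i\sum_j\Pi_{ij}\|F_j\|_1<1$ is Harris recurrent (a case of Lemma 4.3).

### Proof of Corollary 4(a)

Two distinct closed paths use states $i\ne j$ at some time $k$. With the other observations fixed, a tie prescribes the value of $f_i(\xi_k)/f_j(\xi_k)$. Fubini's theorem gives (T).

Let $Q$ be the set of states in the cluster condition. Over a long run of observations for which $\{i:f_i(x)>0\}=Q$, the positive $p_{ij}$ form the rectangle $\{i:\sum_{j\in Q}\Pi_{ij}>0\}\times Q$. This gives (R), and Theorem 2 applies.

For analytic densities, $f_i=tf_j$ on a set of positive measure implies the same identity everywhere. Integration then gives $t=1$, so $f_i=f_j$. ∎

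### Proof of Corollary 4(b)

Condition (R) holds by primitivity. We verify (L), following Merlet's idea [Me] of inserting one matrix into a long power of another.

Fix two letters $0,1$. Put $A_{ij}=\log(\Pi_{ij}f_j(0))$ and $B_{ij}=\log(\Pi_{ij}f_j(1))$. For almost every emission matrix, no nontrivial rational combination of the numbers $\log f_i(0)$, $\log f_i(1)$ lies in the rational span of the finite $\log\Pi_{ij}$. Indeed, each such combination is a nonconstant analytic function of the emission matrix. For these emissions, two cycles over the letters $0,1$ with equal mean weight have the same frequencies of (state, letter) pairs.

In particular, all cycles of maximal mean in $A$ pass through a common state $o$. Normalize $A$ so that this mean is $0$. Let $u_i$ and $v_j$ be the largest weights of $A$-walks, of any length, from $i$ to $o$ and from $o$ to $j$ respectively.

By primitivity, the entries of the max-plus powers $A^N$ are bounded below for large $N$. The weights of walks of length $N$ avoiding $o$ tend to $-\infty$. Hence $(A^N)_{ij}\le u_i+v_j$ for large $N$.

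Let $\beta=\max_{j,i}(v_j+B_{ji}+u_i)$, attained at $(j,i)=(j^*,c)$. The max-plus product $M=A^NB$ satisfies

$$M_{ii'}\le u_i+\beta-u_{i'},$$

so all its cycles have mean at most $\beta$. Take optimal $A$-walks from $c$ to $o$ and from $o$ to $j^*$, and insert many copies of a zero-weight cycle at $o$. This gives arbitrarily large $N$ with $M_{cc}=\beta$.

The self-loop at $c$ reads the letter $1$ only in state $c$. By the frequency property, so does every cycle of $M$ of mean $\beta$. Thus (L) holds, and Theorem 1 applies. Finally, being a barrier is an open condition on positive emission matrices, and every block recurs. So the set of emission matrices with recurrent barriers is open. ∎

### Proof of Corollary 4(c)

The chain is Harris recurrent, and (R) holds by primitivity. It remains to verify (T).

Suppose that admissible closed paths $y,y'$ of length $n\ge3$ tie on a positive-measure set of loops. Put $f_j(x'|x)=h_j(x'-F_jx)$ and

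$$g_k(x,x')=\log f_{y_k}(x'|x)-\log f_{y'_k}(x'|x),$$

with indices modulo $n$. By analyticity, $\sum_k g_k(\xi_{k-1},\xi_k)$ is constant. Fixing all but two consecutive variables shows that each $g_k$ is a sum of two functions of one variable. Substituting back gives

$$g_k(x,x')=b_k+u_k(x')-u_{k-1}(x)$$

with constants $b_k$ and continuous functions $u_k$.

Let $Q,Q'$ be the $n$-step observation kernels along $y,y'$, starting from phase $k$. With $U=e^{u_k}$ and $b=\sum_i b_i$, we have

$$Q(x,dx')=e^b\,\frac{U(x')}{U(x)}\,Q'(x,dx').$$

Hence $Q'U=e^{-b}U$ and $Q(1/U)=e^b/U$. So either $U$ is superharmonic for $Q'$, or $1/U$ is superharmonic for $Q$.

Both kernels are contracting autoregressions with positive noise densities of finite mean. They therefore visit every nonempty open set infinitely often. By supermartingale convergence, $U$ is constant. Thus each $g_k$ is constant, and it is zero because both $f$'s are probability densities. Since a probability density is not invariant under a nonzero translation, $(F_{y_k},h_{y_k})=(F_{y'_k},h_{y'_k})$ for all $k$. Hence $y=y'$. ∎

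### Example 1: (T) cannot be dropped from Theorem 2

Take states $(l,s)\in\{1,2\}\times\{0,1\}$ and letters $(s',e)\in\{0,1\}\times\{1,2\}$. Each transition has probability $3/8$ if it preserves $l$, and $1/8$ otherwise. The emission probability is $3/8$ if $s'=s$. If $s'\ne s$, it is $1/6$ when $e=l$ and $1/12$ otherwise.

All parameters are positive, so (R) holds, and the four emission laws are distinct. Over any block, the two paths with constant $l$ and $s_k=s'_k$ use the largest possible factor at every step. They are disjoint geodesics, so no block is a barrier. Hence distinct emission laws, which suffice for two states, do not give barriers in general. The exceptional set in Corollary 4(b) can also be nonempty.

### Example 2: both cases of Theorem 3 occur with $d=2$

Take states $(l,s,b)\in\{0,1\}\times\{-1,1\}\times\{0,1\}$. Let $(s_k,b_k)$ be i.i.d. uniform, and let $l_k=l_{k-1}+b_k$ modulo $2$. We observe $(b_k,U_k)$, where $U_k\in[-1,1]$ has conditional density $(1+s_k\theta_{l_k}u)/2$, with $\theta_0=1/2$ and $\theta_1=1/4$. Take the stationary version.

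This HMM has a primitive transition matrix and bounded finite weights. It satisfies (T), as in the proof of Corollary 4(a). The observations leave two possible sequences $(l_k)$, and each gives a lane with $s_k=\operatorname{sign}U_k$. The $U_k$ are i.i.d. uniform and independent of $(l_k,b_k)_k$. Each lane spends half its time at each value of $l$, so $\gamma_1=\gamma_2$.

By Theorem 3, there is almost surely no infinite Viterbi path. The counterexample in [LS1, Example 1.1] relies on transient states, whereas this one is stationary, irreducible and aperiodic.

If instead $s_k$ is fixed at $1$, there are exactly two admissible bi-infinite paths. The rate of the true path exceeds that of the other by an average of two positive Kullback–Leibler divergences. The infinite Viterbi path then exists, although there are no recurrent barriers.

## References

* [AHJ] M. Allahbakhshi, S. Hong, U. Jung, *Structure of transition classes for factor codes on shifts of finite type*, arXiv:1311.5878.
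* [AQ] M. Allahbakhshi, A. Quas, *Class degree and relative maximal entropy*, arXiv:1001.5323.
* [CaR] A. Caliebe, U. Rösler, *Convergence of the maximum a posteriori path estimator in hidden Markov models*, IEEE Trans. Inform. Theory 48 (2002).
* [ChR] P. Chigansky, Y. Ritov, *On the Viterbi process with continuous state space*, arXiv:0909.2139.
* [E] P. Erdős, *On extremal problems of graphs and generalized graphs*, Israel J. Math. 2 (1964).
* [LK1] J. Lember, A. Koloydenko, *Infinite Viterbi alignments in the two state hidden Markov models*, arXiv:0711.0928.
* [LK2] J. Lember, A. Koloydenko, *A constructive proof of the existence of Viterbi processes*, arXiv:0804.2138.
* [LS1] J. Lember, J. Sova, *Existence of infinite Viterbi path for pairwise Markov models*, arXiv:1708.03799.
* [LS2] J. Lember, J. Sova, *Regenerativity of Viterbi process for pairwise Markov models*, arXiv:2103.11821.
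* [Ma] J. Mairesse, *Products of irreducible random matrices in the (max,+) algebra*, arXiv:0707.3672.
* [Me] G. Merlet, *Memory loss property for products of random matrices in the max-plus algebra*, arXiv:math/0405452.
* [MT] S. Meyn, R. Tweedie, *Markov Chains and Stochastic Stability*, 2nd ed., Cambridge University Press, 2009.
* [WJD] N. Whiteley, M. W. Jones, A. P. F. Domanski, *The infinite Viterbi alignment and decay-convexity*, Bernoulli 30 (2024), 252–277.
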